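\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\TT}{\mathrm{T}}
\newcommand{\ri}{\mathrm{Ric}}
\newcommand{\vd}{\dot{\partial}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\fp}[1]{[\![#1]\!]}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[The Schur problem for Finsler spacetimes]{The Schur problem for the Ricci curvature \\ of Finsler spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We settle the Ricci-Schur problem for Finsler spacetimes that are smooth up to their light cones. In every dimension $n\geq3$ there are real-analytic such spacetimes with $\mathrm{Ric}=\rho L$ and $\rho\colon M\to\mathbb{R}$ nonconstant. On the other hand, a renormalized integral over the noncompact indicatrix yields a formula for $\mathrm{d}\rho$. When the renormalized volume is nonzero, it proves the Schur theorem in the weakly Landsberg case and forces the cosmological term of variational Finsler gravity to be constant.

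Dimension four is exceptional. There, $\rho$ is constant as soon as $L$ agrees with a Lorentzian metric to first order along its light cones, which covers all isotropic cosmologies. Within this class we solve the analytic Cauchy problem, which has no constraints. In particular, Birkhoff's theorem fails for Ricci-flat Finsler spacetimes with smooth cones.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

If a connected pseudo-Riemannian manifold of dimension $n\geq3$ satisfies $\ri=\rho g$ for a function $\rho$, then $\rho$ is constant. This is the Ricci version of Schur's theorem. In general relativity, it is the reason why the cosmological term of the vacuum equations cannot vary from one event to another.

A Finsler metric, with $2$-homogeneous Lagrangian $L$, is called \emph{Einstein} when $\ri=\rho L$ and $\rho$ depends only on position. The question of whether $\rho$ must be constant is discussed in \cite{BR}. In the positive definite case, it was answered affirmatively for Randers metrics \cite{Robles} and for Berwald ones \cite{DKY}. Villase\~nor \cite{V} then expressed $\dd\rho$ as an average of Landsberg terms over the indicatrix, and so covered all weakly Landsberg metrics.

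That argument needs compact indicatrices, and hence excludes spacetimes. In Lorentzian signature, the results known to us concern metrics with quadratic Ricci scalar \cite{V} and Kropina metrics \cite{HVF}. Heefer, Villase\~nor and Fuster \cite{HVF} record the general problem as open and stress its interest for cosmology. They also observe that no known identity forces the term $\Lambda$ in the variational equation of Finsler gravity to be constant.

In this article we answer these questions for \emph{proper} Finsler spacetimes, those for which $L$ is smooth and nondegenerate on the whole causal cone, light directions included \cite{JS}. Our findings are the following.

\begin{quote}
{\bf Theorem}. Let $n\geq3$.

(A) There are real-analytic proper Finsler spacetimes of dimension $n$, with compact Cauchy surfaces and arbitrarily close to a flat spacetime, such that $\ri=\rho L$ with $\rho$ nonconstant.

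(B) Every proper Finsler spacetime has a renormalized indicatrix volume $V$, which is nonzero for metrics close to Lorentzian ones. Where $V\neq0$, an Einstein and weakly Landsberg metric has $\dd\rho=0$, and a solution of the $\Lambda$-vacuum equation has $\dd\Lambda=0$.

(C) If $n=4$ and an Einstein metric $L$ agrees to first order along its light cones with a Lorentzian metric $Q$, then $Q$ is Einstein and $\rho$ is constant. This applies whenever $L$ is isotropic around a timelike vector field.

(D) Conversely, if $n=4$, every analytic Lorentzian Einstein metric $Q$ arises locally in this way from an infinite-dimensional family of Einstein Finsler spacetimes, parametrized by unconstrained Cauchy data.
\end{quote}

Neither a Landsberg condition nor a volume condition enters (C). Part (D) shows that the class to which it applies is large. It also yields exact Ricci-flat spacetimes with the light cones of Schwarzschild's which are spherically symmetric but not stationary. Spherically symmetric deformations of Schwarzschild's metric were studied to first order by Rutz \cite{Rutz}, while a Birkhoff theorem does hold in the Berwald class \cite{VCP}.

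Three ideas are involved. The first is that a divergent integral over the indicatrix has a canonical finite part when $n$ is odd and a canonical residue when $n$ is even. The device is classical \cite{GS}, and it is used in the same way for the volume of conformally compact manifolds \cite{Graham}. With it, the Noether argument of \cite{HPV22,V} survives the loss of compactness. The second is that adding $L^2\psi$ to $L$ changes $\ri$, to first order at the cone, by a multiple of $n-4$. This cancellation resembles the one at order $n/2$ for the ambient Laplacian \cite{FG}. The third concerns existence. Solving for second time derivatives requires inverting an operator on the causal cone whose ellipticity degenerates at the boundary. That operator is triangular on polynomials, and it is easily inverted on power series that converge well beyond the speed of light.

The article is organized as follows. In \S\ref{prelims} we fix conventions. In \S\ref{cone} we prove one lemma for each of the three ideas. In \S\ref{main} we deduce (A)--(D), and in \S\ref{conclusions} we discuss their scope.

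\section{Notation and conventions}\label{prelims}

Throughout, $M$ is a connected manifold of dimension $n\geq3$. The indices $a,b,c$ run from $0$ to $n-1$, and $i$ runs from $1$ to $n-1$. Natural coordinates on $\TT M$ are $(x^a,y^a)$, with $\partial_a=\partial/\partial x^a$ and $\vd_a=\partial/\partial y^a$. Homogeneity always means positive homogeneity in $y$.

\subsection{Finsler spacetimes and Einstein metrics}

\begin{defi}
Let $A\subset\TT M\setminus\mathbf0$ be open, with closure $\overline A$ in $\TT M\setminus\mathbf0$. Suppose that $\overline A$ is a smooth manifold with boundary and that each $\overline A_x\cup\{0\}$ is a convex cone with nonempty interior containing no line. A \emph{proper Finsler spacetime} is given by a smooth $2$-homogeneous function $L$ on $\overline A$, positive on $A$ and zero on $\partial A$, such that $g_{ab}=\frac12\vd_a\vd_bL$ has signature $(+,-,\dots,-)$ on all of $\overline A$.
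\end{defi}

We put $y_a=g_{ab}y^b=\frac12\vd_aL$. This covector never vanishes, so $L$ is a defining function for the light cone $\partial A$. The symbol $O(L^k)$ stands for $L^k$ times a smooth function on $\overline A$. A Lorentzian metric is identified with its quadratic form $Q$.

The spray and the Ricci scalar are
\begin{gather}
X=y^a\partial_a-2G^a\vd_a,\qquad G^a=\tfrac14g^{ab}\bigl(y^c\partial_c\vd_bL-\partial_bL\bigr),\label{spray}\\
\ri=2\,\partial_aG^a-X(\vd_aG^a)-\vd_bG^a\,\vd_aG^b.\label{ricci}
\end{gather}
Both are smooth on $\overline A$. The field $X$ preserves $L$ and the Liouville measure $|\det g|\,\dd x\,\dd y$. The spacetime is \emph{Einstein} if $\ri=\rho L$ for a function $\rho$ on $M$.

Let $\widetilde L$ be a second metric and $D^a=\widetilde G^a-G^a$. Then \eqref{spray} and \eqref{ricci} give
\begin{gather}
4\,\widetilde g_{ab}D^b=X(\vd_a\widetilde L)-\partial_a\widetilde L,\label{dspray}\\
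\widetilde{\ri}-\ri=2D^a{}_{;a}-X(\vd_aD^a)+2D^b\vd_b\vd_aD^a-\vd_bD^a\,\vd_aD^b.\label{dric}
\end{gather}
Here $X$ is the spray of $L$ and the semicolon is its horizontal Berwald derivative, for which $L_{;a}=0$ and $y^b{}_{;a}=0$.

\subsection{The Finslerian Hilbert Lagrangian}

Put $\mu=|\det g|\,L^{-n/2}$. The Hilbert Lagrangian is the density $\mathcal L=\mu\,\ri/L$, homogeneous of degree $-n$. Let $P_a$ be the mean Landsberg tensor and let a bar denote the Chern derivative, with the conventions of \cite{V}. Define
\[
\PP=g^{ab}\bigl(P_{a|b}-P_aP_b+\vd_bP_{a|0}\bigr),\qquad
\EE=g^{ab}\vd_a\vd_b\ri-(n+2)\frac{\ri}{L}+2\PP .
\]
The metric is \emph{weakly Landsberg} if $P_a=0$, and then $\PP=0$. If it is Einstein, then
\begin{equation}\label{einsteinE}
\EE=(n-2)\rho+2\PP .
\end{equation}

We quote the first variation formula \cite{CS,HPV19,JSV}, in the form used in \cite[\S3]{V}. For variations $\delta L$ with compact support in the projectivization of $A$, the derivative of $\int\mathcal L$ is $\int\EE\,\mu\,\delta L/(2L)$. Accordingly, the \emph{$\Lambda$-vacuum equation} of \cite{PW,HVF} reads $\EE=2\Lambda$, with $\Lambda$ a function on $M$.

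The formula is obtained by integrating by parts, so it has a pointwise version, valid for any variation:
\begin{equation}\label{variation}
\delta\mathcal L=\EE\,\mu\,\frac{\delta L}{2L}+\partial_aY^a+\vd_aZ^a .
\end{equation}
The homogeneous fields $Y$ and $Z$ are linear in $\delta L$ and its derivatives. Their coefficients are $\mu$ times polynomials in $y$, $L^{-1}$, $g^{ab}$ and the derivatives of $L$.

\subsection{Linearization at a flat metric}

For a Lorentzian metric $Q$, let $\Box=g^{ab}\vd_a\vd_b$ be the wave operator of each tangent space. Suppose that $Q$ is flat and use Cartesian coordinates. By \eqref{dspray} and \eqref{dric}, a variation $\delta L=u$ produces
\begin{equation}\label{linear}
\delta\ri=-\tfrac14\bigl(X^2\Box-2X\,\partial^a\vd_a+2\,\partial^a\partial_a\bigr)u .
\end{equation}
Since $[\Box,X]=2\partial^a\vd_a$ and $[\partial^a\vd_a,X]=\partial^a\partial_a$, it follows that
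\begin{equation}\label{factor}
u=XW\quad\Longrightarrow\quad\delta\ri=-\tfrac14X^3\,\Box W .
\end{equation}
Writing $t=x^0$, the part of \eqref{linear} that contains $\partial_t^2u$ is
\begin{equation}\label{symbol}
-\tfrac14(y^0)^3\,\Box\bigl(\partial_t^2u/y^0\bigr).
\end{equation}

In an orthonormal frame we use the velocities $v_i=y^i/y^0$, so that $Q=(y^0)^2(1-|v|^2)$. With $E=\sum v_i\,\partial/\partial v_i$ and $\Delta=\sum\partial^2/\partial v_i^2$,
\begin{equation}\label{Dk}
\Box\bigl((y^0)^k\varphi(v)\bigr)=(y^0)^{k-2}\,\DD_k\varphi,\qquad\DD_k=(E-k)(E-k+1)-\Delta .
\end{equation}

\section{Analysis at the light cone}\label{cone}

\subsection{First lemma}

Call a function on $A$ \emph{admissible} if it is homogeneous and equals $L^{j-n/2}$ times a smooth function on $\overline A$, for some $j\in\mathbb Z$. Let $f$ be admissible of degree $-n$, and let $\ell>0$ be smooth and $1$-homogeneous on $\overline A$. For $\operatorname{Re}z$ large, put
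\[
I_f(z)=\int_{A_x/\mathbb R^+}f\,\Bigl(\frac{L}{\ell^2}\Bigr)^{z}\;\imath_{y^a\vd_a}\bigl(\dd y^0\wedge\dots\wedge\dd y^{n-1}\bigr).
\]
Near the boundary we may use $L/\ell^2$ as a coordinate and expand in it. This continues $I_f$ meromorphically, smoothly in $x$, with at most simple poles, all of them in $\frac n2+\mathbb Z$. We define
\[
\fp f=\begin{cases}I_f(0),&n\text{ odd},\\ \operatorname{Res}_{z=0}I_f(z),&n\text{ even}.\end{cases}
\]
The density $V=\fp\mu$ on $M$ is the \emph{renormalized volume} of the indicatrix.

\begin{lemma}\label{first}
The operation $\fp{\,\cdot\,}$ has the following properties.
\begin{enumerate}
\item It is independent of $\ell$. Hence the change of variables formula holds for homogeneous diffeomorphisms between closed cones that preserve $L$.
\item $\fp{\vd_aZ^a}=0$ whenever the $Z^a$ are admissible of degree $1-n$.
\item $\partial_a\fp f=\fp{\partial_af}$.
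\item $n\,\fp{\mu\,y_ay^b/L}=V\,\delta_a^b$.
\end{enumerate}
\end{lemma}

\begin{proof}
A term of the form $z\,I_h(z)$, with $h$ admissible, contributes nothing: it vanishes at $z=0$ if $n$ is odd, and it is regular there if $n$ is even. The same is true if the smooth factor in $h$ depends holomorphically on $z$.

Changing $\ell$ multiplies the integrand by $e^{z\chi}$ for a smooth $\chi$, so it changes $I_f$ by such a term. This proves (1).

For $\operatorname{Re}z$ large the integrands vanish to high order on the cone, so no boundary terms arise from Stokes' theorem or from differentiating in $x$. With $\chi=\log(L/\ell^2)$ we get
\[
I_{\vd_aZ^a}=-z\,I_{Z^a\vd_a\chi},\qquad\partial_aI_f=I_{\partial_af}+z\,I_{f\partial_a\chi}.
\]
These identities persist under continuation and give (2) and (3).

Finally, $g_{ab}$ is the Jacobian matrix of $y^b\mapsto y_a$. Its cofactor matrix is therefore divergence-free, that is, $\vd_c(|\det g|\,g^{cb})=0$. Consequently
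\[
\vd_c\bigl(\mu\,g^{cb}y_a\bigr)=\mu\bigl(\delta_a^b-n\,y_ay^b/L\bigr),
\]
and (4) follows from (2).
\end{proof}

Consider the Minkowski form $Q$ and a smooth function $F(v)$ on the closed unit ball. We abbreviate $m(F)=\fp{F\,Q^{-n/2}}$. It is the value or the residue at $z=0$ of
\begin{equation}\label{m}
\int_{|v|<1}F(v)\,(1-|v|^2)^{z-n/2}\,\dd v .
\end{equation}
For $F=1$ this integral is $\pi^{(n-1)/2}\,\Gamma(z+1-\frac n2)/\Gamma(z+\frac12)$. Replacing $z$ by $z+1$ gives the case $F=1-|v|^2$. Therefore
\begin{equation}\label{moments}
m(1)\neq0,\qquad m(1-|v|^2)=(2-n)\,m(1).
\end{equation}
In particular, $V\neq0$ for Lorentzian metrics and for all $L$ sufficiently close to one in the smooth topology.

One checks directly that $\Box(y^0Q^{-n/2})=0$. Green's identity and Lem.~\ref{first}~(2) then show that
\begin{equation}\label{green}
\fp{y^0\,Q^{-n/2}\,\Box W}=0
\end{equation}
for every $1$-homogeneous $W$ that is smooth on the closed cone. Equivalently, $m\circ\DD_1=0$.

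\subsection{Second lemma}

\begin{lemma}\label{second}
Let $L$ and $\widetilde L=L+L^2\psi$ be proper Finsler spacetimes on the same cone, with $\psi$ smooth on $\overline A$. Then
\[
\widetilde{\ri}=\ri+(4-n)\,L\,X^2\psi+O(L^2).
\]
\end{lemma}

\begin{proof}
We have $XL=0$ and $X(\vd_aL)=\partial_aL$. So \eqref{dspray} becomes
\[
4\,\widetilde g_{ab}D^b=4L\,(X\psi)\,y_a+O(L^2).
\]
Moreover, $\widetilde g_{ab}y^b=(1+2L\psi)\,y_a+\frac12L^2\vd_a\psi$, whence $\widetilde g^{ab}y_b=y^a+O(L)$. It follows that
\[
D^a=p\,y^a+L^2Z^a,\qquad p=L\,X\psi,
\]
where $Z$ is smooth and $p$ is $1$-homogeneous.

Contracting \eqref{dspray} with $y^a$ gives $4\,\widetilde g_{ab}y^aD^b=X\widetilde L=L^2X\psi$. The left hand side equals $4L^2(X\psi+y_aZ^a)+O(L^3)$. Thus $y_aZ^a=-\frac34X\psi+O(L)$, and
\begin{align*}
D^a{}_{;a}&=L\,X^2\psi+O(L^2),\\
\vd_aD^a&=(n+1)\,p+4L\,y_aZ^a+O(L^2)=(n-2)\,p+O(L^2).
\end{align*}
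The two linear terms of \eqref{dric} add up to $(4-n)L\,X^2\psi+O(L^2)$.

It remains to see that the quadratic terms are $O(L^2)$. By homogeneity,
\[
D^b\vd_b\vd_aD^a=p\,\vd_aD^a+O(L^2)=O(L^2).
\]
For the other one, write
\[
\vd_bD^a=p\,\delta^a_b+y^a\vd_bp+4L\,y_bZ^a+O(L^2).
\]
The trace of the square of this matrix is
\[
(n+3)\,p^2+8L\bigl(p\,y_aZ^a+L\,Z^a\vd_ap\bigr)+O(L^2)=O(L^2).\qedhere
\]
\end{proof}

\begin{rem}\label{algebraic}
The proof only uses differentiation, products and the inverse matrices $g^{ab}$ and $\widetilde g^{ab}$. If $L$ and $\psi$ extend holomorphically to a complex domain on which these inverses exist, then the remainder is $L^2$ times a holomorphic function on that domain.
\end{rem}

\subsection{Third lemma}

Let $Q$ be an analytic Lorentzian metric in Gaussian coordinates $(t,x)$ around the origin. Choose an analytic orthonormal frame with $e_0=\partial_t$, and let $v$ be the corresponding velocities.

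Fix a small $\varepsilon>0$. For $1\leq r\leq2$, put $R=(4r,2r,\dots,2r)$. On power series $f=\sum f_{\alpha\beta}\,v^\alpha x^\beta$, consider the norms
\[
\|f\|_r=\sum|f_{\alpha\beta}|\,R^\alpha(\varepsilon r)^{|\beta|},\qquad
\|f\|_{r,2}=\sum(1+|\alpha|)^2\,|f_{\alpha\beta}|\,R^\alpha(\varepsilon r)^{|\beta|}.
\]
They define a Banach algebra $\BB_r$ and a Banach space $\BB_r^2$. The $v$-derivatives of order at most two are bounded from $\BB_r^2$ to $\BB_r$. In either scale, a first derivative in $x$ or $v$ has norm at most $C/(r-r')$ from level $r$ to level $r'<r$.

We shall use the abstract Cauchy--Kovalevskaya theorem \cite{Nirenberg,Nishida}. In a scale of Banach spaces such as these, let $\Phi(t,U)$ be holomorphic for $|t|<\delta$ and $\|U-U_0\|_r<\delta$, with values in each level $r'<r$. Assume that
\begin{equation}\label{nishida}
\|\Phi(t,U)-\Phi(t,U')\|_{r'}\leq\frac{C\,\|U-U'\|_r}{r-r'},\qquad\|\Phi(t,U_0)\|_{r'}\leq\frac C{2-r'} .
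\end{equation}
Then the problem $\partial_tU=\Phi(t,U)$, $U(0)=U_0$ has a unique holomorphic solution at level $r$ for $|t|<c\,(2-r)$. It is a uniform limit of successive approximations, so it depends holomorphically on any holomorphic parameters.

\begin{lemma}\label{third}
Each of the following problems has, for small $|t|$, a unique solution $\varphi$ that is analytic in $t$ with values in $\BB^2_{3/2}$. The resulting $L$ is an analytic proper Finsler spacetime.
\begin{enumerate}
\item[(I)] Let $n\geq3$ and $Q=\dd t^2-|\dd x|^2$. Let $\varphi_1(v)$ be a polynomial, even in each variable and zero at $v=0$. Find $\rho(t)$ and $\varphi(t,v)$, even in each $v_i$, such that
\[
\varphi(t,0)=0,\qquad\varphi|_{t=0}=0,\qquad\partial_t\varphi|_{t=0}=\varphi_1,
\]
and $L=Q+(y^0)^2\varphi$ satisfies $\ri=\rho L$.
\item[(II)] Let $n=4$ and $\ri_Q=\rho\,Q$ with $\rho$ constant. Let $\varphi_0,\varphi_1$ be polynomials in $v$ with analytic coefficients in $x$, with $\varphi_0$ sufficiently small. Find $\varphi(t,x,v)$ such that
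\[
\varphi|_{t=0}=\varphi_0,\qquad\partial_t\varphi|_{t=0}=\varphi_1,
\]
and $L=Q+(y^0)^{-2}Q^2\varphi$ satisfies $\ri=\rho L$.
\end{enumerate}
In (I), the solution depends analytically on the coefficients of $\varphi_1$.
\end{lemma}

\begin{proof}
\emph{Step 1: the form of the equation.} Let $U$ be the list formed by $\varphi$ and its first derivatives in $t$, $x$ and $v$. We regard its entries as elements of $\BB_r^2$. When $\varphi$ and $\partial_v\varphi$ are small, $g_{ab}$ is close to the Minkowski matrix and can be inverted in $\BB_r$.

By \eqref{spray} and \eqref{ricci}, the function $\ri/(y^0)^2$ is affine in the quantities $\partial\,\partial_v^\alpha U$ with $|\alpha|\leq2$, where $\partial$ is any first derivative. Its coefficients are polynomials in $v$, $g^{ab}$ and the $\partial_v^\alpha U$, analytic in $(t,x)$. The terms that contain $\partial_t^2\varphi$ form an operator of order two in $v$ applied to $\partial_t^2\varphi$. Its coefficients depend on $U$ only through $\varphi$ and $\partial_v\varphi$. When these vanish, it is given by \eqref{symbol} with $u=L-Q$.

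\emph{Step 2: the model operator for} (I). Since every $R_i\geq2$,
\begin{equation}\label{laplace}
\|\Delta v^\alpha\|_r\leq\tfrac14|\alpha|(|\alpha|-1)\,\|v^\alpha\|_r .
\end{equation}
Restrict to series that are independent of $x$ and even in each $v_i$. On those without constant term, $E(E-1)$ is an isomorphism from $\BB_r^2$ to $\BB_r$. By \eqref{laplace} and a Neumann series, so is the map $(\phi,c)\mapsto\DD_1\phi+c$, where $\phi(0)=0$ and $c$ is a constant. Now
\[
1-|v|^2=(2-n)-\tfrac12\DD_1|v|^2 .
\]
As $n\neq2$, the map
\[
(\phi,\rho)\longmapsto-\tfrac14\DD_1\phi-\rho\,(1-|v|^2)
\]
is also an isomorphism, uniformly in $r$. By \eqref{symbol} and \eqref{Dk}, this is the way in which $(\partial_t^2\varphi,\rho)$ enters $(\ri-\rho L)/(y^0)^2$ at $\varphi=0$. The whole equation is even in each $v_i$, because the coordinate reflections are isometries.

\emph{Step 3: the model operator for} (II). Let $\sigma$ be the operator that discards the monomials with $\alpha_1<2$ and divides the others by $v_1^2$. Then
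\[
\sigma\bigl((|v|^2-1)q\bigr)=q+\sigma\bigl((v_2^2+v_3^2-1)q\bigr).
\]
The last term has norm at most $\frac{8r^2+1}{16r^2}\|q\|_r$. So multiplication by $1-|v|^2$ has a bounded left inverse on $\BB_r$. Let $\mathfrak q$ be the square of this left inverse.

By Lem.~\ref{second} and Rem.~\ref{algebraic}, for any $\varphi$ the function $(\ri-\rho L)/(y^0)^2$ is divisible by $(1-|v|^2)^2$. Here we use $n=4$. Hence it suffices to solve
\[
\mathfrak q\bigl[(\ri-\rho L)/(y^0)^2\bigr]=0 .
\]
If $\chi$ is homogeneous of degree $-3$ in dimension four, then
\[
\Box(Q^2\chi)=Q^2\Box\chi+8Q\,y^a\vd_a\chi+24\,Q\chi=Q^2\Box\chi .
\]
So, at $\varphi=0$, the derivative $\partial_t^2\varphi$ enters our equation through $-\frac14\DD_{-3}$, and $\DD_{-3}=(E+3)(E+4)-\Delta$. By \eqref{laplace}, this is an isomorphism from $\BB_r^2$ to $\BB_r$, uniformly in $r$.

\emph{Step 4: solution.} In both problems, the operator remains invertible while $\varphi$ and $\partial_v\varphi$ are small. We can thus solve for $\partial_t^2\varphi$ in $\BB_r^2$, and in (I) also for $\rho$. The time derivative of each other entry of $U$ is an entry of $U$ or a first derivative of the entry $\partial_t\varphi$. This gives a system $\partial_tU=\Phi(t,U)$, in which $\Phi$ is affine in the first $x$- and $v$-derivatives of $U$. The coefficients are holomorphic in $U$ and bounded on $\BB_r^2$ uniformly in $r$, so \eqref{nishida} holds.

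The Cauchy--Kovalevskaya theorem provides the solution. The relations between the entries of $U$ propagate from $t=0$, and real data give a real solution.

Lastly, $L/(y^0)^2$ is $C^2$-close to $1-|v|^2$ on the real ball $|v|\leq\frac32$. Its positivity set is therefore a strongly convex domain close to the unit ball, and $g$ is Lorentzian on its closure.
\end{proof}

\section{Main results}\label{main}

\subsection{Failure of the Schur theorem}

We shall perturb the flat metric
\[
Q_*=\dd t^2-(1+t)^2(\dd x^1)^2-\sum_{i\geq2}(\dd x^i)^2 .
\]

\begin{thm}\label{counter}
For each $n\geq3$ there are $t_0,s_0>0$ and an analytic family $L_s$, $|s|<s_0$, of analytic proper Finsler spacetimes on $(-t_0,t_0)\times\mathbb T^{n-1}$ such that $L_0=Q_*$ and
\[
\ri_{L_s}=\rho_s(t)\,L_s,\qquad\rho_s'(0)\neq0\quad\text{for all }s\neq0 .
\]
They are invariant under translations of the torus, and the slices of constant $t$ are Cauchy surfaces.
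\end{thm}

\begin{proof}
\emph{Step 1: the data.} We claim that there is a polynomial $f(v)$, even in each variable, with
\begin{equation}\label{choice}
m(f)=m(fv_1^2)=0,\qquad m(fv_1^4)\neq0 .
\end{equation}
Take $k=(n+1)/2$ if $n$ is odd, and $k=n/2-1$ if $n$ is even. By \eqref{m}, the functional $F\mapsto m((1-|v|^2)^kF)$ is integration against a positive measure. That measure lives on the ball in the first case and on the sphere $S^{n-2}$ in the second. In both, its image under $v\mapsto v_1^2$ has infinite support. Let $\pi_2$ be the orthogonal polynomial of degree two for this image measure. Then $f=(1-|v|^2)^k\,\pi_2(v_1^2)$ satisfies \eqref{choice}.

The operator $\DD_1$ is triangular with respect to the degree. So there is an even polynomial $\phi$ with $\phi(0)=0$ and $\DD_1\phi=f+c$, for some constant $c$. Applying $m$ and using \eqref{moments} and \eqref{green}, we get $c=0$.

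Let $(L_s,\rho_s)$ be the solution of problem (I) in Lem.~\ref{third} with
\[
\varphi_1=-2v_1^2+s\,\phi .
\]
By uniqueness, $L_0=Q_*$ and $\rho_0=0$. The metrics are independent of $x$, so they descend to the torus. Their causal velocities are bounded, so the slices are Cauchy surfaces. Put
\[
u=\partial_sL_s|_{s=0},\qquad\dot\rho=\partial_s\rho_s|_{s=0}=r_0+r_1t+O(t^2).
\]
It suffices to prove that $r_1\neq0$.

\emph{Step 2: a transport equation.} From now on $X$ and $\Box$ refer to $Q_*$. The field $X$ is tangent to the light cone and transverse to the slices. Hence there is a unique $1$-homogeneous $W$, smooth on the closed cone, with $XW=u$ and $W|_{t=0}=0$. Since $u=t\,(y^0)^2\phi+O(t^2)$, we have $W=\frac12t^2y^0\phi+O(t^3)$.

Let $h=\Box W$. The linearized equation is $\delta\ri=\dot\rho\,Q_*$. By \eqref{factor} and \eqref{Dk},
\begin{equation}\label{transport}
X^3h=-4\dot\rho\,Q_*,\qquad h=Xh=0\ \text{ and }\ X^2h=y^0f\ \text{ at }t=0 .
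\end{equation}

Consider the geodesic with velocity $y=y^0(1,v)$ at $t=0$, and let $\Phi_t(y)$ be its velocity at time $t$. Along it, $Q_*$ and the spatial momenta $c_i$ are conserved. It follows that it reaches time $t$ at the affine parameter $q/y^0$, where
\begin{align*}
q&=\int_0^t\Bigl(1+\bigl((1+\theta)^{-2}-1\bigr)v_1^2\Bigr)^{-1/2}\dd\theta\\
&=t+\tfrac12t^2v_1^2+\tfrac12t^3(v_1^4-v_1^2)+O(t^4).
\end{align*}
Integrating \eqref{transport} three times gives
\begin{equation}\label{hflow}
y^0\,(h\circ\Phi_t)=\tfrac12q^2f-(1-|v|^2)\Bigl(\tfrac23r_0\,q^3+\tfrac16r_1\,q^4\Bigr)+O(t^5).
\end{equation}
The remainder is uniform on the closed ball, together with its $v$-derivatives.

\emph{Step 3: the constraint.} By \eqref{green}, at each time $t$,
\[
\fp{h\,y^0\,|\det g|\,Q_*^{-n/2}}=0 .
\]
The measure $y^0|\det g|\,\dd y$ equals $\frac12\,\dd Q_*\,\dd c_1\cdots\dd c_{n-1}$, so $\Phi_t$ preserves it. By Lem.~\ref{first}~(1), the functional $m$ therefore annihilates \eqref{hflow} for every $t$. Now
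\[
q^2=t^2+t^3v_1^2+t^4\bigl(\tfrac54v_1^4-v_1^2\bigr)+O(t^5).
\]
In view of \eqref{moments} and \eqref{choice}, the coefficient of $t^3$ gives $r_0=0$. The coefficient of $t^4$ then gives
\[
r_1=\frac{15}{4}\,\frac{m(fv_1^4)}{(2-n)\,m(1)}\neq0 .\qedhere
\]
\end{proof}

\subsection{Schur theorem for weakly Landsberg spacetimes}

The next result is the Lorentzian counterpart of the main identity of \cite{V}. Its proof follows the Noether argument given there, with Lem.~\ref{first} in place of integration over the indicatrix.

\begin{thm}\label{noether}
Every proper Finsler spacetime satisfies
\begin{equation}\label{conservation}
\fp{(X\EE)\,\mu\,y_a/L}=0 .
\end{equation}
If moreover $\ri=\rho L$, then
\begin{equation}\label{drho}
(n-2)\,V\,\partial_a\rho=-2n\,\fp{(X\PP)\,\mu\,y_a/L}.
\end{equation}
\end{thm}

\begin{proof}
Let $\xi$ be a vector field with compact support in a chart of $M$, and vary $L$ by its flow. Then $\delta L=2X(y_a\xi^a)$, which is smooth on $\overline A$. Since $\mathcal L$ is a natural density,
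\[
\delta\mathcal L=\partial_a(\xi^a\mathcal L)+\vd_a(y^b\,\partial_b\xi^a\,\mathcal L).
\]
Compare this with \eqref{variation}. The spray preserves $L$ and the Liouville measure, so $\mu L^{-1}X(\EE\,y_a\xi^a)$ is a divergence too. We obtain
\[
\xi^a\,(X\EE)\,\mu\,y_a/L=\partial_a\widehat Y^a+\vd_a\widehat Z^a,
\]
where $\widehat Y$ and $\widehat Z$ are admissible and vanish outside the support of $\xi$.

Apply $\fp{\,\cdot\,}$. By Lem.~\ref{first}, the right hand side becomes $\partial_a\fp{\widehat Y^a}$, whose integral over the chart is zero. As $\xi$ is arbitrary, \eqref{conservation} follows.

In the Einstein case, \eqref{einsteinE} gives $X\EE=(n-2)\,y^b\partial_b\rho+2X\PP$. Then \eqref{drho} is a consequence of Lem.~\ref{first}~(4).
\end{proof}

\begin{cor}\label{landsberg}
Let $(M,L)$ be a proper Finsler spacetime with $V\neq0$ on a dense subset of $M$.
\begin{enumerate}
\item If it is Einstein and weakly Landsberg, or more generally Einstein with $X\PP=0$, then $\rho$ is constant.
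\item If it solves the $\Lambda$-vacuum equation for a function $\Lambda$ on $M$, then $\Lambda$ is constant.
\end{enumerate}
\end{cor}

\begin{proof}
The first claim is immediate from \eqref{drho}. For the second, \eqref{conservation} and Lem.~\ref{first}~(4) give $V\,\dd\Lambda=0$.
\end{proof}

The examples of Th.~\ref{counter} have $V\neq0$ for small $s$. So the Landsberg hypothesis in (1) cannot be dropped, and the right hand side of \eqref{drho} can be nonzero.

\subsection{Schur theorem in dimension four}

\begin{defi}
A proper Finsler spacetime $L$ \emph{osculates} a Lorentzian metric $Q$ if they have the same future cones and $L=Q+O(Q^2)$.
\end{defi}

A quadratic form that vanishes to second order on a light cone is zero. Hence $L$ osculates at most one Lorentzian metric.

\begin{thm}\label{four}
Let $(M,L)$ be a four-dimensional proper Finsler spacetime with $\ri=\rho L$. If $L$ osculates a Lorentzian metric $Q$, then $\ri_Q=\rho\,Q$ and $\rho$ is constant.
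\end{thm}

\begin{proof}
By Lem.~\ref{second} with $n=4$,
\[
\ri_Q-\rho\,Q=\ri-\rho L+O(Q^2)=O(Q^2).
\]
The left hand side is a quadratic form in $y$, so it vanishes. The classical Schur theorem applies to $Q$.
\end{proof}

\begin{cor}\label{isotropic}
Let $(M,L)$ be a four-dimensional proper Einstein Finsler spacetime. Suppose that there are a Lorentzian metric $a$ and an $a$-timelike vector field $b$ such that each $(A_x,L_x)$ is invariant under the $a$-rotations that fix $b_x$. Then $\rho$ is constant, and the light cones of $L$ are those of a Lorentzian Einstein metric with the same constant.
\end{cor}

\begin{proof}
Use an $a$-orthonormal frame with $e_0$ proportional to $b$. An invariant convex cone containing no line is round. So, after choosing the sign of $e_0$, the light cone is a component of the zero set of
\[
Q_0=(y^0)^2-\beta(x)^2\sum(y^i)^2,
\]
with $\beta>0$ smooth. The quotient $L/Q_0$ is smooth, positive and $0$-homogeneous on $\overline A$. The rotations act transitively on the light rays at $x$, so on them this quotient takes a single value $N(x)$. With $Q=NQ_0$, the function $L/Q-1$ vanishes on $\partial A$. Thus $L$ osculates $Q$, and Th.~\ref{four} applies.
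\end{proof}

This covers all proper spacetimes of the form $L=\Psi(x,a(y,y),a(b,y))$ with $b$ timelike. In particular, it covers the proper homogeneous and isotropic cosmologies of \cite{HPV20}. For these, $Q$ is a Robertson--Walker Einstein metric, and hence it has constant curvature. The examples of Th.~\ref{counter} show that, also for $n=4$, the hypothesis of osculation cannot be removed.

\subsection{The Cauchy problem in dimension four}

Th.~\ref{four} has the following converse.

\begin{thm}\label{cauchy}
Let $Q$ be an analytic four-dimensional Lorentzian metric with $\ri_Q=\rho\,Q$. Let $S$ be an analytic spacelike hypersurface with Gaussian time $t$. Let $\varphi_0,\varphi_1$ be functions on $S$ with values in the polynomials in $v$ of some fixed degree, analytic and with $\varphi_0$ sufficiently small. Around each point of $S$ there is an analytic proper Finsler spacetime
\[
L=Q+(y^0)^{-2}Q^2\varphi,\qquad\varphi|_S=\varphi_0,\qquad\partial_t\varphi|_S=\varphi_1,
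\]
with $\ri=\rho L$, unique in the sense of Lem.~\ref{third}.

If $\varphi_0=0$, these solutions fit together on a neighborhood of $S$. The result is invariant under every isometry of $Q$ that preserves $S$, the time orientation and $\varphi_1$.
\end{thm}

\begin{proof}
The local statement is Lem.~\ref{third}~(II). Suppose that $\varphi_0=0$, and differentiate the equation repeatedly in $t$ at $t=0$. By induction, $\DD_{-3}(\partial_t^k\varphi|_S)$ is a polynomial in $v$ determined by the previous Taylor coefficients. The operator $\DD_{-3}$ is injective on $\BB_r^2$, bijective on polynomials and rotation invariant.

So the Taylor series of $L$ along $S$ is determined by $Q$, $S$ and $\varphi_1$, independently of the coordinates and of the frame. Both remaining claims follow by analyticity.
\end{proof}

\begin{cor}\label{birkhoff}
On a neighborhood of a static slice of the Schwarzschild exterior there is an analytic, proper, Ricci-flat Finsler spacetime with the light cones of Schwarzschild's metric. It is spherically symmetric, but it is not Lorentzian and has no timelike Killing field around any point of the slice.
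\end{cor}

\begin{proof}
Apply Th.~\ref{cauchy} to the slice $S$, with $\varphi_0=0$ and $\varphi_1=1$. The solution is spherically symmetric. Since $\varphi=t+O(t^2)$, after shrinking the neighborhood we have $L_x=Q_x$ exactly for $x\in S$. If $L$ were Lorentzian, it would equal the metric $Q$ that it osculates, so it is not.

A local isometry of $L$ preserves its osculating metric $Q$, and hence it preserves $S$. So every Killing field is tangent to $S$ along it.
\end{proof}

\section{Conclusions}\label{conclusions}

For proper Finsler spacetimes, the Ricci-Schur theorem is false in every dimension $n\geq3$ (Th.~\ref{counter}). The failure occurs among analytic, spatially homogeneous metrics near a flat one, and it is measured by the renormalized Landsberg integral \eqref{drho}. The variational equation of Finsler gravity behaves differently: its cosmological term is constant whenever the renormalized volume is nonzero (Cor.~\ref{landsberg}).

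In the physical dimension, the Einstein condition restricts to a closed condition on the first-order behavior of $L$ along the light cones (Lem.~\ref{second}). When that behavior is Lorentzian, light propagates as in a solution of Einstein's equations and $\rho$ is constant (Th.~\ref{four}). The timelike sector, by contrast, carries free Cauchy data of its own (Th.~\ref{cauchy}).

These results have definite limits. Our existence theorems are local in time and use analytic data, so they give neither complete examples nor well-posedness for smooth data. They concern the equation $\ri=\rho L$, and not the variational equation. We do not know whether the hypothesis $V\neq0$ can be removed from Cor.~\ref{landsberg}. Finally, nothing is claimed here about positive definite metrics, for which there is no light cone and no time direction transverse to all geodesics.

\end{document}
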